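# Three universal laws for infinite banded systems of generating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the coefficient asymptotics of infinite systems of positive algebraic equations $L_m=K_m(z,L_{m-r},\dots,L_{m+r})$ whose right-hand sides approach a limiting equation from below. The Jacobian of such a system is not compact, and the square-root law of finite systems can fail. We show that the sign of one explicit number, the drift, selects one of three laws: $\rho^{-n}n^{-3/2}$, $\rho^{-n}n^{-5/2}$ or $\rho^{-n}n^{-5/6}\exp(-cn^{1/3})$. In each case we obtain an asymptotic equivalent, and the constant $c$ is explicit. For this class of systems, the result answers a question of Bendkowski, Bodini and Dovgal. As applications, we count closed lambda terms with explicit weakening, where all three laws occur, and well-labelled trees with an arbitrary finite set of increments.

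## 1. Introduction

A finite, strongly connected, non-linear system of positive algebraic equations has coefficients of order $\rho^{-n}n^{-3/2}$. This is the Drmota–Lalley–Woods theorem [16, Section VII.6], which explains the common behaviour of many tree-like structures. Drmota, Gittenberger and Morgenbesser [11] extended it to infinite systems under a compactness assumption on the Jacobian.

Closed λ-terms in de Bruijn notation lead to an infinite system outside that framework. Its $m$th unknown counts the terms that become closed under $m$ abstractions, and it depends on the $(m+1)$st. Bodini, Gittenberger and Gołębiewski [7] showed that the $n^{-3/2}$ law survives. Bendkowski, Bodini and Dovgal [4] made this a general theorem on *forward recursive* systems, in which each equation refers only to the current and the next level, and the equations converge exponentially fast. They concluded by asking what can be said about infinite systems that lack strong connectivity or a compact Jacobian.

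The difficulty appears once an equation may also refer to earlier levels:
$$L_m=K_m(z,L_{m-r},\dots,L_{m+r}).\tag{1.1}$$
Such a system is typically strongly connected, and its Jacobian is asymptotically a Toeplitz operator. Systems of this form count λ-terms with explicit weakening, trees with non-negative labels and, through bijections, planar maps.

Some instances are integrable and have been solved exactly, notably by Bouttier, Di Francesco and Guitter [9] and by Bousquet-Mélou [8]. For general symmetric increments, Le Gall [18] bounded the probability that a random labelled tree of size $n$ stays positive between two multiples of $1/n$. Killed branching random walks have been analysed precisely when the underlying tree is supercritical [1], whereas the trees behind (1.1) are critical. A different family of infinite systems comes from equations with a catalytic variable; see [12, 10] for the universality of the exponent $5/2$ there, and [2] for linear systems.

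In this paper we determine the asymptotics of (1.1) for every bandwidth and every polynomial non-linearity, under the convergence assumptions of [4]. We treat one unknown per level. The limiting equation defines a random walk on the levels, and its drift $\mu$ decides the outcome. Table 1 summarises our main result, Theorem 3.3.

**Table 1.** The three laws. The constants $\gamma$ and $c$ are positive.

| Drift | $[z^n]L_m\sim$ | Closed terms with explicit weakening |
|---|---|---|
| $\mu>0$ | $\gamma\rho^{-n}n^{-3/2}$ | abstraction lighter than weakening |
| $\mu=0$ | $\gamma\rho^{-n}n^{-5/2}$ | equal weights, e.g. the natural size |
| $\mu<0$ | $\gamma\rho^{-n}n^{-5/6}e^{-cn^{1/3}}$ | abstraction heavier, e.g. the binary size |

The first line extends the law of [4, 7]. The second shows that the exponent of planar maps does not depend on integrability. The third is the hardest, and to our knowledge it is new for these systems.

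Asymptotics of the third shape are known for exactly solvable paths and plane trees that are explicitly penalised by their height [3, 13]. In (1.1) no penalty is imposed and no closed form is available. Our proofs compare the solution with explicit sub- and supersolutions, a method applied to stretched exponentials in [14]. The profiles $x^{-2}$ and $\sinh^{-2}x$ in Section 5 are familiar from [17, 9]. The cotangent profile with a logarithmic correction in Section 6 is modelled on the theory of perturbed parabolic fixed points [19].

Section 2 collects notation and tools. Section 3 defines banded systems, states the main theorem and gives two comparison principles. Sections 4, 5 and 6 treat positive, zero and negative drift. Section 7 contains the applications, and Section 8 lists open questions.

## 2. Preliminaries

We write $F\preceq G$ for coefficient-wise domination. The letters $c,C$ denote positive constants that may change from line to line.

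### 2.1. Lambda calculus with explicit weakening

A de Bruijn index is a string of successors $\mathsf S$ applied to $\mathsf 0$. Bird and Paterson [6] allow $\mathsf S$ to be applied to any term. It then acts as an explicit weakening, which removes the innermost variable from scope. The grammar is
$$T::=\mathsf 0\mid \mathsf S\,T\mid\lambda T\mid T\,T .$$
Give the four constructors positive integer weights $w_0,w_S,w_\lambda,w_@$. The *natural size* has all weights equal to $1$. Tromp's *binary size* [20] has weights $2,1,2,2$.

Let $L_m(z)$ count the terms that are well formed with $m$ variables in scope, so that $L_0$ counts closed terms. With $L_{-1}=0$, we have
$$L_m=z^{w_0}\mathbf 1_{m\ge1}+z^{w_S}L_{m-1}+z^{w_\lambda}L_{m+1}+z^{w_@}L_m^2 .\tag{2.1}$$

### 2.2. Analytic tools

**Proposition 2.1** ([16, Theorem VII.3]). Let $F(z,y)$ be a polynomial in $y$ of degree at least two, with $F(z,0)\neq0$. Suppose that its coefficients are power series in $z$ with non-negative coefficients and no constant term. Assume that $F(\rho,\tau)=\tau$ and $F_y(\rho,\tau)=1$ for some $\rho,\tau>0$, and that $F$ converges at some $z_1>\rho$. Assume also that the solution $Y=F(z,Y)$ is aperiodic, that is, the differences of its exponents have greatest common divisor $1$. Put
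$$a=F_z(\rho,\tau),\qquad q=\tfrac12F_{yy}(\rho,\tau).$$
Then $\rho$ is the only singularity of $Y$ in $|z|\le\rho$. There $Y$ has a Puiseux expansion $\tau-\sqrt{a(\rho-z)/q}+O(\rho-z)$, and $[z^n]Y\sim\sqrt{a\rho/(4\pi q)}\,\rho^{-n}n^{-3/2}$.

The expansion near $\rho$, and aperiodicity elsewhere, give
$$|Y(z)|\le\tau-c|\rho-z|^{1/2}\qquad(|z|\le\rho).\tag{2.2}$$

The following transfer lemma needs no continuation beyond the disc of convergence.

**Lemma 2.2.** Let $f$ be analytic in $|z|<\rho$, with $|f(z)|\le C|\rho-z|^{-3/2}$ there. If $f(z)\sim A(1-z/\rho)^{-3/2}$ as $z\uparrow\rho$ along the reals, then $[z^n]f\sim A\rho^{-n}n^{1/2}/\Gamma(3/2)$.

*Proof.* By Vitali's theorem, $n^{-3/2}f(\rho e^{-w/n})\to Aw^{-3/2}$ for $\Re w>0$. Write Cauchy's formula with $w=1+it$, $|t|\le\pi n$. The rescaled integrand is $O(|w|^{-3/2})$, so dominated convergence applies. ∎

We differentiate real equivalences by the monotone density theorem [5, Section 1.7]. It states that if $f(x)\sim Ax^\alpha$ as $x\downarrow0$, with $A\alpha\ne0$ and $f'$ monotone, then $f'(x)\sim A\alpha x^{\alpha-1}$.

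### 2.3. Random walks

Let $S$ be a random walk on $\mathbb Z$ with step law $(\pi_k)_{|k|\le r}$, whose support has greatest common divisor $1$. We use four standard facts [15].

- Bounded solutions of $f_j=\sum_k\pi_kf_{j+k}$ on $\mathbb Z$ are constant.
- If steps of both signs occur, any two integers are joined by a path that stays within a bounded distance of the segment between them.
- If the mean $\bar\pi$ is non-zero, the number of visits to a site has a uniformly bounded second moment.
- If $\bar\pi>0$, the overshoot over a distant level converges in law (the renewal theorem).

**Lemma 2.3.** Let $\bar\pi\neq0$. Fix reals $b_k$ and put $\alpha=\sum_k\pi_kb_k/\bar\pi$. For finitely supported sequences $\varphi_j$ and $e_j\ge0$, set
$$\Sigma(j)=\sum_{l<j}\varphi_l,\qquad \delta=\sum_j\big(\varphi_j^2+|\varphi_{j+1}-\varphi_j|+e_j\big).$$
Suppose that $|\log R(j,j+k)-b_k\varphi_j|\le e_j$, and define $M_t$ by
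$$\prod_{i<t}R(S_i,S_{i+1})=M_t\,e^{\alpha(\Sigma(S_t)-\Sigma(S_0))}.$$
Then $\mathbb E\sup_t|M_t-1|^2\to0$ as $\delta\to0$, uniformly in $\varphi$, $e$, $R$ and $S_0$.

*Proof.* Write $k_i=S_{i+1}-S_i$. Then $\log M_t=Z_t+O(Q)$, where
$$Z_t=\sum_{i<t}(b_{k_i}-\alpha k_i)\varphi_{S_i},\qquad Q=\sum_{i\ge0}\Big(\varphi_{S_i}^2+e_{S_i}+\sum_{|l-S_i|\le r}|\varphi_{l+1}-\varphi_l|\Big).$$
From any starting point $\mathbb EQ\le C\delta$. The Markov property then gives $\mathbb EQ^n\le n!(C\delta)^n$ (Khasminskii's argument). So $\mathbb Ee^{yQ}\le2$ for each fixed $y$ and small $\delta$.

The process $Z$ is a martingale with $\mathbb E\sup_tZ_t^2\le C\delta$. Hence $\sup_t|\log M_t|\to0$ in probability. By Hoeffding's lemma, $\exp(yZ_t-Cy^2\sum_{i<t}\varphi_{S_i}^2)$ is a supermartingale. The Cauchy–Schwarz and Doob inequalities now bound $\mathbb E\sup_te^{yZ_t}$ for each fixed $y$. They therefore bound $\mathbb E\sup_tM_t^4$, which gives uniform integrability. ∎

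## 3. Banded systems of algebraic equations

### 3.1. The main theorem

**Definition 3.1.** Let $K$ and $K_0,K_1,\dots$ be polynomials in $y_{-r},\dots,y_r$. Their coefficients are power series in $z$ with non-negative coefficients and no constant term. The system (1.1) for $m\ge0$, with $L_m=0$ for $m<0$, is a *nested banded system* if:

1. $F(z,y)=K(z,y,\dots,y)$ satisfies the assumptions of Proposition 2.1;
2. $K_m\preceq K$, and $(K-K_m)(z_1,1,\dots,1)=O(\theta^m)$ for some $\theta<1$;
3. the probability distribution $p_k=\partial_{y_k}K(\rho,\tau,\dots,\tau)$ has a support with greatest common divisor $1$.

Its *drift* is $\mu=\sum_kkp_k$.

We read $L_m$ as the generating function of weighted plane trees whose root is at *level* $m$. A monomial $z^i\prod_ky_k^{n_k}$ of $K_j$ describes a node at level $j$, of size $i$, with $n_k$ children at level $j+k$. Its coefficient is the weight of the node.

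A level $m$ is *unbounded* if trees of positive weight rooted at $m$ reach arbitrarily high levels. Otherwise $L_m$ is determined by a finite system.

**Example 3.2.** Closed de Bruijn terms have $K_m=zy_1+zy_0^2+z(1-z^m)/(1-z)$, and their drift is positive. System (2.1) has drift $\rho^{w_\lambda}-\rho^{w_S}$, which can have any sign.

**Theorem 3.3.** Consider a nested banded system and an unbounded level $m$. There is a constant $\gamma_m>0$ such that the following hold as $n\to\infty$.

(i) If $\mu>0$, then $[z^n]L_m\sim\gamma_m\rho^{-n}n^{-3/2}$.

(ii) If $\mu=0$, then $[z^n]L_m\sim\gamma_m\rho^{-n}n^{-5/2}$.

(iii) If $\mu<0$, let $\kappa>0$ solve $\sum_kp_ke^{\kappa k}=1$, and put $\omega=\pi^2\mu^2/(a\rho q)$. Then
$$[z^n]L_m\sim\gamma_m\,\rho^{-n}n^{-5/6}\exp\!\Big(-\tfrac32(2\omega\kappa^2n)^{1/3}\Big).$$
Moreover, the highest level of a random tree of size $n$ is asymptotically Gaussian, with centre $H_n=(2\omega n/\kappa)^{1/3}$ and variance $H_n/(3\kappa)$.

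In (iii), unboundedness forces $p_k>0$ for some $k>0$, so $\kappa$ exists and is unique.

### 3.2. Elementary estimates

For a sequence $v$, write $\Phi_j(z,v)=K_j(z,v_{j-r},\dots,v_{j+r})$. Let $J(z)$ be the Jacobian matrix of $\Phi$ at $(z,L(z))$, and put $J=J(\rho)$. Let $(Pv)_j=\sum_kp_kv_{j+k}$.

We have $L_j\preceq Y$, and $[z^n]L_j\to[z^n]Y$ as $j\to\infty$. Hence
$$u_j:=\tau-L_j(\rho)\to0,\qquad p_k\ge J(j,j+k)\to p_k.$$
If $\mu\le0$, negative steps occur, so $u_j>0$ for all $j$. Since $F_y(\rho,\cdot)$ is convex and increasing,
$$\sum_k\partial_{y_k}K_j(z,y)\le1-cx\qquad\text{if }0\le z\le\rho\text{ and }0\le y_l\le\tau-x\text{ for all }l.\tag{3.1}$$

**Lemma 3.4.** Uniformly in $j$ and $|z|<\rho$, we have $|L_j'(z)|\le C|\rho-z|^{-1/2}$ and $|L_j''(z)|\le C|\rho-z|^{-3/2}$.

*Proof.* Positivity of coefficients gives both $|L_j(z)|\le\tau-u_j$ and $|L_j(z)|\le|Y(z)|+u_j$. Average these and use (2.2) to get $|L_j(z)|\le\tau-c|\rho-z|^{1/2}$. By (3.1), the absolute row sums of $J(z)$ are at most $1-c|\rho-z|^{1/2}$.

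For fixed $z$, the sequences $L'$ and $L''$ are bounded in $j$. They satisfy $L'=J(z)L'+O(1)$ and $L''=J(z)L''+O(1+\sup_j|L_j'|^2)$, and the two bounds follow. ∎

### 3.3. Comparison techniques

Fix $z>0$. A non-negative sequence $v$ is a *supersolution* on a set of levels if $v_j\ge\Phi_j(z,v)$ there. *Subsolutions* and strict versions are defined in the same way. The sequence $L(z)$ is the increasing limit of the iterates of $\Phi$ started at $0$. It therefore lies below every global supersolution.

**Lemma 3.5** (Maximum principle). Let $z\le\rho$, and let $v,w$ take values in $[0,\tau]$. Suppose that $v$ is a supersolution and $w$ a subsolution on $j\ge j_0$, one of them strict. If $w\le v$ on the $r$ levels below $j_0$ and $\limsup_j(w_j-v_j)\le0$, then $w\le v$ on $j\ge j_0$. The same holds, with no restriction on the values, for an affine map whose matrix is banded, non-negative and has row sums at most $1$.

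*Proof.* Otherwise $w-v$ attains a positive maximum $M$ at some $j\ge j_0$. Then $M<\Phi_j(z,w)-\Phi_j(z,v)\le M$ by (3.1). ∎

For $z>\rho$ we use convexity instead.

**Lemma 3.6.** On a set $I$ of levels, let $w$ be a subsolution, $v$ a supersolution and $B$ a strict supersolution. Assume that $v,w\le B$ on $I$ and its neighbouring levels, and that $w\le v$ on the neighbouring levels outside $I$. If $I$ is finite, or if $(w_j-v_j)/(B_j-v_j)\to0$ along $I$, then $w\le v$.

*Proof.* Let $\alpha\in[0,1]$ be minimal with $w\le v+\alpha(B-v)$. If $\alpha>0$, equality holds at some $j\in I$. But $\Phi_j$ is monotone, and convex in non-negative directions, so
$$w_j\le(1-\alpha)\Phi_j(z,v)+\alpha\Phi_j(z,B)<v_j+\alpha(B_j-v_j).\qquad∎$$

## 4. Positive drift

*Proof of Theorem 3.3(i).* Increase $\theta<1$ so that $\sum_kp_k\theta^k<1$. Convexity gives $u_j\le(Pu)_j+C\theta^j$. Comparison with a multiple of $\theta^j$ in Lemma 3.5 yields $u_j=O(\theta^j)$.

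For real $z<\rho$ close to $\rho$, put $f_j=1-L_j'(z)/Y'(z)\in[0,1]$. This tends to $0$ as $j\to\infty$. Subtract the differentiated equations for $Y$ and $L_j$, and use $0\le Y(z)-L_j(z)\le u_j$. This gives $f_j\le(Pf)_j+C\theta^j$. Hence $f_j=O(\theta^j)$, uniformly in $z$.

Every limit point $h$ of $1-f$ as $z\uparrow\rho$ therefore satisfies $h=Jh$ and $h_j\to1$. The walk drifts to $+\infty$ and $J\le P$, so $J^t(\mathbf 1-h)\to0$. Thus $h=\lim_tJ^t\mathbf 1$ is unique. It is positive at high levels, and hence at the unbounded level $m$.

So $L_m'\sim h_mY'$, and therefore $L_m''\sim h_mY''$. Lemmas 3.4 and 2.2, applied to $L_m''$, give $[z^n]L_m\sim h_m[z^n]Y$. ∎

## 5. Zero drift

Let $\mu=0$ and $s^2=\sum_kk^2p_k$. For real $z\le\rho$, put $\eta=\sqrt{a(\rho-z)/q}$. If $U$ is small and smooth, Taylor's formula gives
$$K\big(z,\tau-U(x-r),\dots,\tau-U(x+r)\big)-\big(\tau-U(x)\big)=-\tfrac{s^2}2U''+q(U^2-\eta^2)+\mathcal E.\tag{5.1}$$
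Here $\mathcal E=O(|U'''|+|U||U'|+|U'|^2+|U|^3+\eta^2|U|+\eta^4)$, with suprema taken over $[x-r,x+r]$.

### 5.1. The critical solution and its Green matrix

**Lemma 5.1.** With $A=3s^2/q$, we have $u_j=Aj^{-2}+O(j^{-5/2})$.

*Proof.* For $z=\rho$ and $U^\pm=Ax^{-2}\pm x^{-5/2}$, expression (5.1) equals $\pm\frac{13}8s^2x^{-9/2}+O(x^{-5})$. Fix a large $x_0$. Then $\tau-U^-(j+x_0)$ is a global supersolution.

Next take $j_0$ so large that $u_j\le U^+(x_0)$ for $j\ge j_0-r$, and that the error $O(\theta^j)$ from $K-K_j$ is negligible for $j\ge j_0$. Then $\tau-U^+(j-j_0+x_0)$ is a strict subsolution on $j\ge j_0$, and Lemma 3.5 applies. ∎

**Lemma 5.2.** The matrix $G=\sum_{t\ge0}J^t$ satisfies
$$\sum_iG(j,i)\le C(1+j)^2,\qquad\sum_iG(j,i)(1+i)\le C(1+j)^3.$$
Moreover, $j^3G(m,j)$ converges to a positive limit $g$.

*Proof.* By Lemma 5.1, $J(j,j+k)=p_k-Aq_kj^{-2}+O(j^{-5/2})$, with constants $q_k$ of sum $2q$. For $f_j=j^\alpha$ it follows that
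$$(Jf-f)_j=\tfrac{s^2}2\big(\alpha(\alpha-1)-12\big)j^{\alpha-2}+O(j^{\alpha-5/2}).\tag{5.2}$$
The same formula holds for the transpose of $J$.

Every row sum of $J$ is less than $1$, by (3.1). So for $\alpha\in\{2,3\}$ and large $C$, the sequence $f_j=j^\alpha+C$ satisfies $f-Jf\ge c(1+j)^{\alpha-2}$. This proves the first two bounds.

The sequence $g_j=G(m,j)$ tends to $0$ and is positive for large $j$. For $j>m$ it solves the transposed equation, whose matrix also has row sums at most $1$. By (5.2), $j^{-3}-j^{-13/4}$ is a strict supersolution for large $j$, and $j^{-3}+j^{-13/4}$ is a strict subsolution.

Apply Lemma 3.5 to multiples of these two sequences. It shows that $j^3g_j$ is bounded away from $0$ and $\infty$. It also shows that all limit points of $j^3g_j$ lie within $O(j_0^{-1/4})$ of the interval spanned by its values on $[j_0-r,j_0)$.

The length of this interval tends to $0$. Indeed, every limit point of the shifted sequences $(j_0^3g_{j_0+i})_{i\in\mathbb Z}$ is a bounded harmonic function of the reversed walk, hence constant. ∎

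### 5.2. The singular term

Put $v_j=L_j(\rho)-L_j(z)$ and $\chi=\sqrt{q\eta}/s$. Note that $0\le v_j\le\tau-Y(z)\sim\eta$.

**Lemma 5.3.** If $z\uparrow\rho$ and $\chi j\to x>0$, then $v_j/\eta\to\Delta(x):=1+3/\sinh^2x-3/x^2$.

*Proof.* The function $f=1+3/\sinh^2$ solves $f''=2(f^2-1)$. Fix small $\delta,x_0>0$, and take $U(j)=(1\pm\delta)\eta f(\chi j)$. On $\chi j\ge x_0$, expression (5.1) equals
$$\pm\delta q\eta^2\big(1+(1\pm\delta)f^2\big)+O(\eta^{5/2}).$$
So $\tau-U$ is a strict subsolution for the sign $+$, and a strict supersolution for the sign $-$.

Near $j=x_0/\chi$, Lemma 5.1 places $(u_j+v_j)/\eta$ between $3/x_0^2-o(1)$ and $3/x_0^2+1+o(1)$. This range lies strictly between the values $(1\pm\delta)f(x_0)$ if $x_0$ is small in terms of $\delta$. As $j\to\infty$, we have $u_j+v_j\to\tau-Y(z)\sim\eta$.

Lemma 3.5 thus traps $u_j+v_j$ between the two functions $U$. Let $\delta\to0$ and use $u_j/\eta\to3/x^2$. ∎

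*Proof of Theorem 3.3(ii).* Expand the system at $(\rho,L(\rho))$:
$$v=Jv+(\rho-z)\mathbf a-\mathbf e .$$
Here $\mathbf a_j=\partial_z\Phi_j(\rho,L(\rho))$, and the remainder $\mathbf e$ is non-negative by convexity. Since $v$ is bounded and $J^t\mathbf 1\to0$, we get $v=(\rho-z)G\mathbf a-G\mathbf e$.

By Lemma 5.2, $v_j\le C\min(\eta,\eta^2(1+j)^2)$. Hence $\mathbf e_j\le C\eta^2\min(1,\chi(1+j))^4$. By Lemma 5.3, $\mathbf e_j/\eta^2\to q\Delta(x)^2$ when $\chi j\to x$. Dominated convergence gives
$$(G\mathbf e)_m\sim gq\,\eta^2\chi^2\int_0^\infty\frac{\Delta(x)^2}{x^3}\,dx=A_m(\rho-z)^{3/2},\qquad A_m>0 .$$
The left side differs from $L_m(z)$ by an affine function of $z$. Three applications of the monotone density theorem yield $L_m'''(z)\sim\frac38A_m(\rho-z)^{-3/2}$.

Now let $z$ be complex with $|z|<\rho$. Put $N=|\rho-z|^{-1/4}$ and $n_j=\min(1+j,N)$. We have $|J(z)|\le J$ entrywise. Differentiating the system once, and using Lemmas 3.4 and 5.2, gives $|L_j'|\le Cn_j^2$.

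The equation for $L''$ then has an inhomogeneous term $O(n_j^4)=O(N^3(1+j))$. The same two lemmas give $|L_j''|\le CN^3n_j^3$. The equation for $L'''$ has an inhomogeneous term $O(N^3n_j^5)$, so
$$|L_m'''(z)|\le CN^3\sum_j(1+j)^{-3}n_j^5\le CN^6=C|\rho-z|^{-3/2}.$$
Lemma 2.2, applied to $L_m'''$, completes the proof. ∎

## 6. Negative drift

Put $\nu=-\mu>0$. Let $L_j^{\le H}$ count the trees rooted at $j$ with no node above level $H$. These series solve (1.1) for $j\le H$ and vanish for $j>H$. We study
$$D_H=L_m^{\le H}-L_m^{\le H-1},$$
which counts the trees whose highest level is exactly $H$.

Reaching level $H$ costs a factor $e^{-\kappa H}$, while the truncated system converges up to about $\rho e^{\omega/H^2}$. We make both statements precise for real $z$, deduce a local limit theorem for each $D_H$, and sum over $H$.

### 6.1. The truncated solution

For large $N$, put $z_N=\rho e^{\omega/N^2}$ and $\varepsilon=\pi/N$. On $0<x<N$ define
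$$W(x)=-\varepsilon\cot\varepsilon x,\qquad E=W'=W^2+\varepsilon^2 .$$
We allow $N=\infty$, in which case $z_N=\rho$ and $W=-1/x$. Note that
$$E'=2WE,\qquad E\asymp\min(x,N-x)^{-2},\qquad\int_x^{N-x}E^{3/4}=O(x^{-1/2}).$$

**Lemma 6.1.** There are constants $c_1,c_2$ such that
$$V[g]=\tau+\frac\nu q\big(W+c_1E\log E+c_2\varepsilon^2+gE\big)$$
has the following property. Let $g'$ be $0$ or $\pm E^{3/4}$, and let $|g(x)|\le M$. For large $\min(x,N-x)$,
$$V[g](x)-K\big(z_N,V[g](x-r),\dots,V[g](x+r)\big)=\frac{\nu^2}qEg'+O_M(E^2\log^2E).$$

*Proof.* Write $V[g]=\tau+\frac\nu q(W+f)$. For $i\le3$ we have $W^{(i)}=O(E^{(i+1)/2})$ and $f^{(i)}=O(E^{1+i/2}|\log E|)$. Also $a(z_N-\rho)=\nu^2\varepsilon^2/q+O(\varepsilon^4)$.

Expand $K$ at $(\rho,\tau,\dots,\tau)$. The terms of order $E$ cancel, because $W'=W^2+\varepsilon^2$. The terms of order $E^{3/2}$ that do not involve $f$ are multiples of $W''$, $WW'$, $W^3$ and $\varepsilon^2W$. All of these are combinations of $WE$ and $\varepsilon^2W$. So the left side equals
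$$\frac{\nu^2}q\big(f'-2Wf-\alpha_1WE-\alpha_2\varepsilon^2W\big)+O_M(E^2\log^2E),$$
where $\alpha_1,\alpha_2$ depend only on $K$.

The operator $f\mapsto f'-2Wf$ sends $E\log E$, $\varepsilon^2$ and $gE$ to $2WE$, $-2\varepsilon^2W$ and $Eg'$, respectively. Take $c_1=\alpha_1/2$ and $c_2=-\alpha_2/2$. ∎

Thus $g'=E^{3/4}$ gives strict supersolutions. Likewise $g'=-E^{3/4}$ gives strict subsolutions at high levels, where $\theta^j$ is negligible.

Fix a large $x_1$, and let $B=V[g]$ with $g(x_1)=0$ and $g'=E^{3/4}$. Then $B'\asymp E$ on $[x_1-r,N-x_1+r]$, and
$$L_j^{\le H}(z_N)\le B(j+x_1)\qquad(0\le j\le H,\ N\ge H+2x_1).\tag{6.1}$$
Taking $N=\infty$ shows that $u_j\ge c/(j+1)$.

**Lemma 6.2.** There is a constant $g_*$ such that, for $N=\infty$, $L_j(\rho)=V[g_*](j)+o(j^{-2})$.

*Proof.* Define numbers $g_j$ by $L_j(\rho)=V[g_j](j)$. They are bounded above by (6.1). They are bounded below by comparison with a translated subsolution, as in Lemma 5.1.

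Now start a supersolution and a subsolution from the window $[j_0-r,j_0)$. By Lemma 3.5, all limit points of $g_j$ lie within $O(j_0^{-1/2})$ of the interval spanned by its values on that window.

Subtracting the equation of Lemma 6.1 with $g=0$ from (1.1) gives $g_j=\sum_kp_kg_{j+k}+o(1)$. So limit points of the shifted sequences are bounded harmonic functions, hence constant. The length of the interval therefore tends to $0$. ∎

**Lemma 6.3.** There is a constant $\sigma_0\ge2x_1+1$ with the following property. Let $0<\delta<1$, let $j_0$ be large in terms of $\delta$, and put
$$g^\pm(x)=g_*\pm\Big(\delta+\int_{j_0}^xE^{3/4}\Big).$$
For all large $H$, all $N\ge H+\sigma_0-1$ and all $j_0\le j\le H$,
$$V[g^-](j)-2\tau e^{-\kappa(H-j)/2}\le L_j^{\le H}(z_N)\le V[g^+](j).$$

*Proof.* Choose $\sigma_0$ so large that $V[g^\pm]$ are a strict super- and subsolution up to level $H$. We use Lemma 6.1 with $M=|g_*|+2$.

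*Upper bound.* Put $\eta=\nu\delta/(2qj_0^2)$ and $A_j=L_j(\rho)+\eta$. By (3.1) and $u_j\ge c/(j+1)$,
$$\Phi_j(\rho,A)\le L_j(\rho)+(1-c/j_0)\eta+C\eta^2<A_j\qquad(0\le j\le2j_0).$$
So $A$ is also a supersolution on these levels at $z_N$, once $N$ is large.

By Lemma 6.2, the ratio $(V[g^+](j)-L_j(\rho))/\eta$ is close to $2$ for $|j-j_0|\le r$, and close to $1/2$ for $|j-2j_0|\le r$. Consider the sequence equal to $A$ up to $j_0$, to $\min(A,V[g^+])$ up to $2j_0$, and to $V[g^+]$ afterwards. It is a supersolution on $[0,H]$, so it bounds $L^{\le H}(z_N)$.

*Lower bound.* Put $t_j=2\tau e^{-\kappa(H-j)/2}$ and $w_j=\max(0,V[g^-](j)-t_j)$. Then $w$ vanishes on the $r$ levels above $H$.

We have $\sum_kp_ke^{\kappa k/2}<1$. For large $\sigma_0$ and $j_0$, this inequality persists when $p_k$ is replaced by $\partial_{y_k}K$ evaluated at $(z_N,V[g^-])$. By convexity, passing from $V[g^-]$ to $w$ lowers the right side of the $j$th equation by at most $t_j$. So $w$ is a subsolution on $[j_0,H]$.

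On $[j_0-r,j_0)$ we have $w\le L^{\le H}(\rho)\le L^{\le H}(z_N)$ for large $H$, by Lemma 6.2. Apply Lemma 3.6, with $V[g^+]$ as the strict supersolution. ∎

In particular, for a fixed $j_0$ and $j_0\le j\le H$,
$$L_j^{\le H}(z_N)=\tau+\frac\nu qW(j)+O\big(E(j)|\log E(j)|+e^{-\kappa(H-j)/2}\big).\tag{6.2}$$

**Lemma 6.4.** Let $H\to\infty$, with $N\ge H+\sigma_0-1$ and $N-H\to\sigma$. For fixed $j$, we have $L_j^{\le H}(z_N)\to L_j(\rho)$. For fixed $d$, the value $L_{H-d}^{\le H}(z_N)$ converges to a limit depending only on $d$ and $\sigma$.

*Proof.* The first claim follows from $L_j^{\le H}(\rho)\le L_j^{\le H}(z_N)\le A_j$, since $\eta$ is arbitrarily small.

Let $\Lambda,\Lambda'$ be two limit points of the sequence indexed by $d$. Both solve the limiting system at $z=\rho$ with a ceiling at $d=0$. Since $\delta$ and $j_0$ are arbitrary in Lemma 6.3, we have $\Lambda_d-\Lambda'_d=o(d^{-2})$.

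For fixed $\delta$ and $j_0$, the limit of $V[g^+](H-d)$ is a strict supersolution above both sequences. It exceeds them by at least $cd^{-2}$ for large $d$. Lemma 3.6 gives $\Lambda=\Lambda'$. ∎

### 6.2. The path to the highest level

Put
$$h=\frac{2\omega}{H^3},\qquad\zeta_H(\sigma)=\rho\exp\Big(\frac\omega{H^2}-h\sigma\Big),\qquad\Psi_H(\sigma)=e^{\kappa(H-m)}D_H(\zeta_H(\sigma)).$$
For real $0\le\sigma\le H/4$, we have $\zeta_H(\sigma)=z_N$ with $H+\sigma\le N\le H+\sigma+O(\sigma^2/H)$.

In a tree counted by $D_H$, start at the root. Move repeatedly to the first child whose subtree reaches level $H$, and stop on arriving at that level. Write $p_kR(j,j+k)$ for the series of one step from $j$ to $j+k$, including its side trees. This series is obtained from the monomials of $\partial_{y_k}K_j$ by replacing each variable with the corresponding $L^{\le H-1}$ or $L^{\le H}$. Set $R(j,\cdot)=0$ for $j<0$.

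Let $S$ be the walk with step law $\hat p_k=p_ke^{\kappa k}$, which has positive mean. Let $T$ be the first time that $S\ge H$. Then
$$\Psi_H=\mathbb E_m\Big[L_H^{\le H}\prod_{t<T}R(S_t,S_{t+1});\ S_T=H\Big].\tag{6.3}$$

Define
$$b_k=\frac1{p_k}\sum_l\partial_{y_k}\partial_{y_l}K(\rho,\tau,\dots,\tau),\qquad\beta=\frac\nu q\cdot\frac{\sum_k\hat p_kb_k}{\sum_kk\hat p_k}.$$
Non-linearity gives $\beta>0$.

Fix $z=\zeta_H(\sigma)$ with $\sigma_0-1\le\Re\sigma\le H/4$. A sequence $\varphi$ supported on $[0,H]$ is a *majorant* at $z$ if two conditions hold:

- $|L_j^{\le H}(z)|$ and $|L_j^{\le H-1}(z)|$ are at most $\tau+\varphi_j$;
- $\sum_j(\varphi_j^2+|\varphi_{j+1}-\varphi_j|)$ is below a small fixed constant.

For a majorant, put $X(j)=\exp\big(\frac{2q}\nu\sum_{l<j}\varphi_l\big)$.

If $x_1$ was chosen large enough, (6.1) provides the *basic majorant* $\varphi_j=B(j+x_1)-\tau$, where $z_N=|z|$. Since $W=\frac12(\log E)'$, it satisfies $X(j)\asymp E(j+x_1)$.

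**Lemma 6.5.** For every majorant, the following hold.

(a) The product of the weights $|R|$ along $S$, from level $i$ until the first passage to a level at least $j\le H$, has $L^2$ norm at most $C(X(j)/X(i))^{\beta/2}$.

(b) The derivatives of $L_j^{\le H}$ and $L_j^{\le H-1}$ at $z$ have modulus at most $C\sum_{i=0}^H\frac{X(j)}{X(i)}e^{-\kappa(i-j)^+/2}$.

(c) If $\Gamma_j\ge1$ bounds these two derivatives, then $|\Psi_H'(\sigma)|\le CH^{-3}(X(H)/X(m))^{\beta/2}\sum_{j=0}^H\Gamma_j$.

*Proof.* Both $|R(j,j+k)|$ and the corresponding Jacobian entries divided by $p_k$ are at most
$$\frac1{p_k}\partial_{y_k}K(|z|,\tau+\varphi_{j-r},\dots,\tau+\varphi_{j+r})=\exp\big(b_k\varphi_j+O(e_j)\big).$$
Here $e_j=H^{-2}+\max_{|l|\le r}(\varphi_{j+l}^2+|\varphi_{j+l}-\varphi_j|)$. So Lemma 2.3 applies to these dominating weights.

For $S$ the constant in Lemma 2.3 is $\alpha=\beta q/\nu$, which gives (a).

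For (b), expand the derivative as a sum over paths of products of Jacobian entries, with a bounded final factor. Use the walk with step law $p$, for which $\alpha=-2q/\nu$. From $j$ it visits $i$ with probability at most $e^{-\kappa(i-j)^+}$. Apply the Cauchy–Schwarz inequality to $\sup_tM_t$ and the number of visits to $i$.

For (c), differentiate (6.3). This multiplies the dominating product by at most $Ch\sum_{t\le T}\max_{|l|\le r}\Gamma_{S_t+l}$. By Minkowski's inequality, the last sum has $L^2$ norm $O(\sum_j\Gamma_j)$. ∎

**Proposition 6.6.** The functions $\Psi_H$ converge locally uniformly on $\Re\sigma>\sigma_0-1$. Their limit satisfies $\Psi(\sigma)\asymp\sigma^{-\beta}$ for real $\sigma\to\infty$.

*Proof.* Part (a), with the basic majorant, gives $\Psi_H(\sigma)\le C\sigma^{-\beta}$ for real $\sigma$ and large $H$. Since $D_H$ has non-negative coefficients, the $\Psi_H$ are uniformly bounded on the half-plane. By Vitali's theorem it suffices to prove convergence for real $\sigma$.

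Fix a large $i$. Cut the product (6.3) at the first passages to levels at least $i$ and at least $H-i$. By (a), the first factor has expectation $O(i^{-\beta})$, and the last has conditional expectation $O(i^\beta)$.

Consider the middle factor. The walk returns below $i/2$ with probability $O(e^{-\kappa i/2})$, and this event is negligible by (a). On the levels $[i/2,H-i+r]$, estimate (6.2) lets us apply Lemma 2.3 with $\varphi=\frac\nu qW$. The resulting $\delta$ tends to $0$ as $i\to\infty$, uniformly in $\sigma$.

So the middle factor equals $(E(H-i)/E(i))^{\beta/2}$, up to a relative error that is small in $L^1$. As $H\to\infty$ this quantity tends to $(i/(i+\sigma))^\beta$, which tends to $1$ with $i$. Removing the middle factor thus changes $\Psi_H(\sigma)$ by an amount that vanishes when $H\to\infty$ and then $i\to\infty$.

For fixed $i$, the expectations of the two outer factors converge as $H\to\infty$, by Lemma 6.4 and the $L^2$ bound (a). The overshoot over $H-i$ has a limiting law independent of the first piece. Hence $\Psi_H(\sigma)$ converges.

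For the lower bound, fix one large $i$, independent of $\sigma$. The middle factor has expectation at least $c\sigma^{-\beta}$. The first factor has a positive limiting expectation, because $m$ is unbounded.

The last factor is bounded below by the contribution of one fixed path for each overshoot. Take a path that moves well below the ceiling to a suitable level and then reaches $H$ by steps of maximal size. All its side trees can be taken to be single leaves, so its weight is bounded below. ∎

### 6.3. Fourier estimates

To pass from $\Psi_H$ to single coefficients we need decay on the line $\Re\sigma=\sigma_0$. It comes from cancellation in the side trees at distance about $|\Im\sigma|$ from the ceiling.

In this subsection $\tilde L_j$ denotes either $L_j^{\le H}$ or $L_j^{\le H-1}$. Let $\ell_j$ be the measure that gives mass $\zeta_H(\sigma_0)^n[z^n]\tilde L_j$ to the point $hn$.

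**Lemma 6.7.** If $d$ is large, $d/H$ is small and $|j-(H-d)|\le r$, then
$$\int_{[0,3/d]}(1-e^{-d\xi})^2\,\ell_j(d\xi)\ge\frac cd .$$

*Proof.* By (6.2), for $0\le y\le3d$,
$$\int e^{-y\xi}\,\ell_j(d\xi)=\tau+\frac\nu q\cdot\frac{1+o(1)}{d+y}$$
as $d\to\infty$ and $d/H\to0$. Taking second differences gives
$$\int(1-e^{-d\xi})^2\,\ell_j(d\xi)\sim\frac{\nu}{3qd},\qquad\int e^{-d\xi}(1-e^{-d\xi})^2\,\ell_j(d\xi)\sim\frac\nu{12qd}.$$
The region $\xi>3/d$ contributes to the second integral at most $e^{-3}$ times the first. Since $e^{-3}/3<1/12$, the claim follows. ∎

**Proposition 6.8.** We have
$$\lim_{t_0\to\infty}\ \limsup_{H\to\infty}\int_{t_0\le|t|\le\pi/h}|\Psi_H'(\sigma_0+it)|\,dt=0 .$$

*Proof.* Let $z=\zeta_H(\sigma_0+it)$ with $|t|$ large. We divide the proof into three parts.

*First part: cancellation on one window.* We find $d\le H/2$ with $d\asymp\min(|t|,H)$ such that
$$|\tilde L_j(z)|\le\tilde L_j(|z|)-c/d\qquad(H-d-r\le j<H-d).\tag{6.4}$$
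We use the identity
$$\tilde L_j(|z|)^2-|\tilde L_j(z)|^2=\iint\big(1-\cos t(\xi-\xi')\big)\,\ell_j(d\xi)\,\ell_j(d\xi').\tag{6.5}$$

Suppose first that $|t|\le\delta_1H$, with $\delta_1$ small, and take $d=\lceil3|t|\rceil$. Single leaves give $\ell_j$ an atom of mass at least $c$ at a point $\xi'=O(h)$. On $[0,3/d]$ we have $1-\cos t\xi\ge c(1-e^{-d\xi})^2$. By Lemma 6.7, (6.5) is at least $c/d-O(H^{-2})$, which gives (6.4).

For larger $|t|$, take $d=\lfloor H/2\rfloor$. On $H/4\le j\le3H/4$, estimate (6.2) shows that $\tilde L_j(|z|)$ and $\tilde L_j(\rho)$ both equal $\tau+O(1/H)$. Positivity of coefficients then gives $\tilde L_j(z)=Y(\rho z/|z|)+O(1/H)$. By (2.2),
$$|\tilde L_j(z)|\le\tau-c(h|t|)^{1/2}+C/H .\tag{6.6}$$
This proves (6.4) for $|t|\ge C_1H$, with $C_1$ large.

For $\delta_1H\le|t|\le C_1H$, choose a bounded integer $k$ with $k|t|\ge C_1H$. Apply the previous case to $kt$, and use $1-\cos kx\le k^2(1-\cos x)$ in (6.5).

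*Second part: an improved majorant.* By (6.1), (6.4) and $B'\asymp E$, there is a small $c_3>0$ such that
$$|\tilde L_j(z)|\le B(j+x_1-c_3d)$$
on the window in (6.4). The sequence $|\tilde L_j(z)|$ is a subsolution at $|z|$. Lemma 3.6, with $B(j+x_1)$ as the strict supersolution, extends this bound to $H-d\le j\le H$.

Use the new bound on these levels, and the basic majorant below them. The resulting majorant satisfies
$$X(j)\asymp(1+j)^{-2}+(H-j+d)^{-2}.$$
Lemma 6.5(b) allows $\Gamma_j=C\big(H+H^3(H-j+d)^{-2}\big)$, so that $\sum_j\Gamma_j\le CH^3/d$. Lemma 6.5(c) now gives
$$|\Psi_H'(\sigma_0+it)|\le C\min(|t|,H)^{-1-\beta}.$$
With $\beta'=\min(\beta,1)$, this settles the range $|t|\le H^{1+\beta'/2}$.

*Third part: high frequencies.* Let $|t|\ge H^{1+\beta'/2}$. By (6.6), we may replace the basic majorant by $-H^{-1+\beta'/8}$ on $[H/4,3H/4]$. Then $X(H)/X(m)\le C\exp(-cH^{\beta'/8})$.

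The basic majorant allows $\Gamma_j=CH^3$. By Lemma 6.5(c), $\Psi_H'$ is smaller than every power of $H$ on this range. ∎

### 6.4. The local limit theorem and summation

Let $\psi_H$ be the measure that gives mass $e^{\kappa(H-m)}\zeta_H(\sigma_0)^n[z^n]D_H$ to the point $hn$. Its Laplace transform is $\Psi_H(\sigma_0+\cdot)$.

**Proposition 6.9.** There is a continuous, strictly positive function $\psi$ on $(0,\infty)$ such that
$$\psi_H(\{hn\})=h\big(\psi(hn)+o(1)\big),$$
uniformly for $hn$ in compact subsets of $(0,\infty)$.

*Proof.* Fourier inversion gives
$$hn\,\psi_H(\{hn\})=-\frac h{2\pi}\int_{-\pi/h}^{\pi/h}\Psi_H'(\sigma_0+it)\,e^{ithn}\,dt .$$
Propositions 6.6 and 6.8 yield the asserted formula, with the continuous function
$$\psi(\xi)=-\frac1{2\pi\xi}\int_{\mathbb R}\Psi'(\sigma_0+it)\,e^{it\xi}\,dt.$$

The measures $\psi_H$ converge weakly, because their Laplace transforms converge near $0$. Since $\Psi(\sigma)\asymp\sigma^{-\beta}$, the limit has no atom at $0$, and it charges every neighbourhood of $0$. So it has density $\psi$, and the open set $O=\{\psi>0\}$ has infimum $0$.

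It remains to show that $O=(0,\infty)$. Fix a large $d$. Every path in (6.3) first reaches a level at least $H-d$ at one of $r$ possible levels. At that moment, insert a fixed closed loop, chosen according to the entrance level. We choose the loop to stay below $H$ and to make a step $k$ with $b_k>0$ from level $H-d$. This insertion is injective.

For large $H$, the series of each loop dominates $cz^{n_0}L_j^{\le H-1}$. Here $n_0$ is bounded, and $j$ is a level within distance $r$ of $H-d$, the same for all the loops. The factor $z^{n_0}$ shifts the measures by only $O(h)$. Passing to weak limits, we obtain
$$\psi\ge c_d\,(\psi*\ell),$$
where $\ell$ is the limit of $\ell_j$, which exists by Lemma 6.4. The left side is continuous and the right side is lower semicontinuous, so the inequality holds everywhere.

By Lemma 6.7, the support of $\ell$ contains a point $\xi_d\in(0,3/d]$. Hence $O+\xi_d\subseteq O$. An open subset of $(0,\infty)$ with infimum $0$ that is stable under arbitrarily small positive translations is all of $(0,\infty)$. ∎

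*Proof of Theorem 3.3(iii).* Put $f(H)=\kappa H+\omega n/H^2$. By the definition of $\psi_H$,
$$[z^n]D_H=\rho^{-n}\,e^{\kappa m}\,e^{-f(H)+\sigma_0hn}\,\psi_H(\{hn\}).$$
The function $f$ is convex, with its minimum at $H_n$. There $f(H_n)=\frac32\kappa H_n$ and $f''(H_n)=3\kappa/H_n$.

For $|H-H_n|\le H_n^{3/5}$ we have $hn\to\kappa$. Proposition 6.9 gives, uniformly in this range,
$$[z^n]D_H\sim\rho^{-n}\,e^{\kappa(m+\sigma_0)}\,\frac{\kappa\psi(\kappa)}n\,\exp\Big(-\frac32\kappa H_n-\frac{3\kappa(H-H_n)^2}{2H_n}\Big).\tag{6.7}$$

For the other values of $H$ we use the bounded total mass of $\psi_H$. Fix a large $H_0\ge4\sigma_0$.

- If $H\ge H_n/10$, then $hn$ is bounded. By convexity of $f$, these terms sum to $O(\rho^{-n}e^{-f(H_n)-cH_n^{1/5}})$.
- If $H_0\le H\le H_n/10$, then $f(H)-\sigma_0hn\ge\omega n/(2H^2)\ge25\kappa H_n$.
- The terms with $H<H_0$ are bounded by $[z^n]L_m^{\le H_0}$. By (6.1), this series has radius of convergence greater than $\rho$.

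All three ranges are negligible. Summing (6.7) over $H$ produces the factor $\sqrt{2\pi H_n/(3\kappa)}\asymp n^{1/6}$, and hence the announced equivalent. Formula (6.7) also gives the Gaussian law of the highest level. ∎

## 7. Applications

### 7.1. Closed terms with explicit weakening

**Proposition 7.1.** Assume that $\gcd(w_0+w_@,w_S,w_\lambda)=1$. Among the terms of size $n$ of Section 2.1, the proportion of closed terms is asymptotic to

- a positive constant, if $w_\lambda<w_S$;
- $C/n$, if $w_\lambda=w_S$;
- $Cn^{2/3}\exp(-cn^{1/3})$, if $w_\lambda>w_S$.

*Proof.* System (2.1) satisfies Definition 3.1. Its singularity $\rho<1$ solves $1-\rho^{w_S}-\rho^{w_\lambda}=2\rho^{(w_0+w_@)/2}$, and the condition on the weights gives aperiodicity. Level $0$ is unbounded, and $\mu=\rho^{w_\lambda}-\rho^{w_S}$. Divide the equivalents of Theorem 3.3 by $[z^n]Y$. ∎

For the natural size, $Y=z(1+Y)^2$. So there are asymptotically $\gamma\,4^nn^{-5/2}$ closed terms of size $n$.

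For the binary size,
$$\rho=\frac{\sqrt{13}-1}6,\qquad\tau=1,\qquad a=\sqrt{13},\qquad q=\rho^2,\qquad\mu=\rho^2-\rho,\qquad\kappa=\log\frac1\rho .$$
The number of closed terms is asymptotic to $\gamma\rho^{-n}n^{-5/6}\exp(-cn^{1/3})$, with $c\approx2.116$.

In the ordinary de Bruijn notation, closed terms have positive density for both sizes [7]. With explicit weakening, the choice of size changes the form of the asymptotics.

### 7.2. Well-labelled trees

**Proposition 7.2.** Let $\mathcal S$ be a finite set of integers with greatest common divisor $1$, containing a positive element. Consider plane trees with $n$ edges, root label $m\ge0$, non-negative labels, and increments in $\mathcal S$ along the edges. Their number obeys law (i), (ii) or (iii) of Theorem 3.3, with $\rho=1/(4|\mathcal S|)$, according as the sum of the elements of $\mathcal S$ is positive, zero or negative.

*Proof.* The series of such trees with at least one edge satisfy
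$$L_m=z(1+L_m)\sum_{k\in\mathcal S,\ k\ge-m}(1+L_{m+k}).$$
This is a nested banded system with $\tau=1$. All its levels are unbounded, and its drift is half the mean of $\mathcal S$. ∎

For $\mathcal S=\{-1,0,1\}$ and $m=0$ we recover the order $12^nn^{-5/2}$ of planar quadrangulations.

## 8. Conclusions

For nested banded systems, the loss of compactness has a definite effect on the coefficients. The exponential growth rate remains that of the limiting equation. The subexponential factor takes one of three forms, and the gradient of the limiting equation at its singular point tells which. Forward recursive systems display only the first form, because their dependencies never lead back to the boundary.

Several questions remain open. We have not treated several unknowns per level or marking variables. For vector systems we expect the same three laws, with a Markov additive process in place of the random walk. The constants $\gamma_m$ are defined by limits, and we know no closed form for them in general.

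It would also be interesting to describe the crossover between the three laws as the drift tends to zero. Finally, if the domination $K_m\preceq K$ is dropped, the boundary can attract the tree. The critical cases of that attraction may produce further exponents.
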